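\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title[Uniform embeddings of arbitrary graphons]{Uniform linear embeddings of arbitrary diagonally increasing graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graphon $w$ has a uniform linear embedding if, after an injective change of variable, $w(x,y)$ is a non-increasing function of distance on the real line. Chuangpishit, Ghandehari and Janssen proposed a criterion for this property when $w$ takes finitely many values and has continuous, well-separated boundaries. We characterize the property, up to null sets, for every diagonally increasing graphon, with no assumption on its range or its boundaries. When the boundaries are continuous, we show that an embedding exists, and can be made exact at every point, if and only if the compositions of the boundary maps are equicontinuous. This holds for any range. It also corrects the earlier criterion, whose conditions turn out not to be sufficient. Finally, we show that the embeddable graphons do not form a Borel set, so that no continuous graph parameter detects them.
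\end{abstract}

\maketitle

\section{Introduction}

Many models of large networks give each vertex a hidden position, and make links more likely between vertices whose positions are close. A dense region of such a network has two possible explanations: the rule for forming links may be more generous there, or the rule may be the same everywhere and the vertices more crowded. This paper determines, for positions on a line, when the second explanation is available.

A \emph{graphon} is a symmetric measurable function $w:[0,1]^2\to[0,1]$; see \cite{Lovasz}. It defines a random graph $G(n,w)$, in which the vertices receive independent uniform labels $x_1,\dots,x_n$ and the edge $ij$ is present with probability $w(x_i,x_j)$. The following two notions come from \cite{CGHJK} and \cite{CGJ}.

\begin{definition}
A graphon $w$ is \emph{diagonally increasing}, or \emph{Robinson}, if $w(u,v)\le w(x,y)$ whenever $u\le x\le y\le v$.
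\end{definition}

\begin{definition}\label{def:emb}
A \emph{uniform linear embedding} of $w$ is a measurable function $\pi:[0,1]\to\R$, injective outside a null set, for which there is a non-increasing $f:[0,\infty)\to[0,1]$ with
\begin{equation}\label{eq:emb}
w(x,y)=f(|\pi(x)-\pi(y)|)
\end{equation}
for almost all $(x,y)$. It is \emph{exact} if $\pi$ is injective and \eqref{eq:emb} holds everywhere.
\end{definition}

The definition in \cite{CGJ} is the exact one, applied after $w$ has been normalized on a null set. Since $G(n,w)$ does not depend on null sets, our general theorem concerns the almost-everywhere notion. We do not characterize exact embeddability of arbitrary representatives. For the graphons treated in \cite{CGJ}, and for a larger class, we prove that the two notions agree.

Chuangpishit, Ghandehari and Janssen \cite{CGJ} studied graphons with finitely many values, whose level sets are bounded by continuous, strictly increasing curves that stay away from the diagonal and from each other. Apart from one excluded case, their main theorem gives a criterion in terms of compositions of these curves. Janssen and Zhang \cite{JZ} solved the problem for finite Robinson matrices by a condition on paths and cycles; see Doignon \cite{Doignon} for the related problem of multiple semiorders. The case of a single threshold on an infinite set is treated in \cite{CI,BP}. Work such as \cite{JS,JLS} concerns recovering the order of the labels, or testing the Robinson property. We know of no earlier criterion for general diagonally increasing graphons.

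We prove three theorems. Theorem~\ref{thm:main} applies to every diagonally increasing graphon. Its main condition says that the comparisons of distances dictated by $w$ do not force any interval to have length zero. Theorem~\ref{thm:equi} treats continuous boundaries and any range, including the case excluded in \cite{CGJ}, and reduces the question to equicontinuity. It shows that the main theorem of \cite{CGJ} needs a correction: Example~\ref{ex:denjoy} satisfies all the conditions stated there and has no embedding. Theorem~\ref{thm:borel} shows that the one quantifier over functions in Theorem~\ref{thm:main} cannot be removed. It also shows that the parameter of \cite{CGHJK}, which recognizes diagonally increasing graphons, has no continuous analogue for uniform embeddings.

Our use of linear duality follows Scott's cancellation conditions \cite{Scott} and Kelley's criterion for a strictly positive measure \cite{Kelley}. The link between equicontinuous pseudogroups and invariant measures goes back to Sacksteder \cite{Sack}; see also \cite{Levitt,Mats}. We need a measure of full support, with neither minimality nor finite generation available, so we give a complete proof. It uses Haar's counting construction and a finiteness argument in the style of Imanishi's theorem \cite{GLP}.

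\section{Notation and main results}

Constant graphons are trivially embeddable, so from now on $w$ is diagonally increasing and not almost everywhere constant. All intervals have positive length, unless stated otherwise. For an interval $I$ with endpoints $0<x<y<1$, put $w(I)=w(x,y)$; the notation $w(I)$ always presupposes such endpoints. Let
\[
m=\inf_I w(I).
\]
We say that $m$ is \emph{attained} if $w(I)=m$ for some $I$. Note that, for each $I$, both $\{w\ge w(I)\}$ and $\{w\le w(I)\}$ have positive measure.

\begin{definition}
Let $U\subseteq(0,1)$ be the union of the open intervals $I$ with $w(I)>m$. The \emph{components} of $w$ are the connected components of $U$. The right end of a component $(a,b)$ is \emph{infinite} if for every $x\in(a,b)$ there is $y\in(x,b)$ with $w(x,y)=m$. Infinite left ends are defined symmetrically.
\end{definition}

If $x$ and $y$ lie in different components, then $w(x,y)=m$. If $m$ is not attained, then $U=(0,1)$.

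\begin{definition}
A \emph{gauge} is a non-increasing function $D:(m,1]\to(0,\infty)$. A \emph{cover} of a closed interval $K\subset U$ is an inequality
\begin{equation}\label{eq:cover}
\one_K+\sum_j t_j\one_{J_j}\le\sum_i s_i\one_{H_i}+\sum_j t_j\one_{I_j},
\end{equation}
valid at every point. Here the sums are finite, $s_i,t_j\ge0$, the intervals $H_i$ and $I_j$ are open, the intervals $J_j$ are closed, and
\[
w(H_i)>m,\qquad w(I_j)>w(J_j).
\]
The \emph{cost} of the cover is $\sum_i s_iD(w(H_i))$. The interval $K$ is \emph{$D$-negligible} if it has covers of arbitrarily small cost.
\end{definition}

The idea is that an increasing embedding must make $J_j$ at least as long as $I_j$. So \eqref{eq:cover} bounds the length of $K$ by a combination of the lengths of the $H_i$. For instance, suppose that $J_1,J_2$ are disjoint subsets of $I_1\cup I_2$. Then every closed interval in $(I_1\cup I_2)\setminus(J_1\cup J_2)$ has a cover of cost zero.

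\begin{theorem}[Necessary and sufficient conditions]\label{thm:main}
The graphon $w$ has a uniform linear embedding if and only if the following conditions hold.
\begin{enumerate}
\item The set $U$ has measure $1$. If there is more than one component, then no component has two infinite ends, and the total number of infinite ends is at most two, and at most one if there are infinitely many components.
\item No closed interval in $U$ is $D$-negligible, where $D\equiv1$ if $m$ is attained, and $D$ is some gauge otherwise.
\end{enumerate}
In that case $\pi$ can be chosen strictly monotone on each component, with \eqref{eq:emb} valid for all distinct $x,y\in U$ such that $w$ is continuous at $(x,y)$.
\end{theorem}

When $U=(0,1)$, Condition (1) is automatic. When $m$ is attained, as it is for every finite-valued graphon, no thresholds or gauge have to be found.

For our second theorem we extend the terminology of \cite{CGJ} to arbitrary range.

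\begin{definition}
The graphon $w$ has \emph{continuous boundaries} if, for each $\alpha$ with $w(0,1)<\alpha<\sup w$, there are $a_\alpha,b_\alpha\in(0,1)$ and an increasing homeomorphism $r_\alpha:[0,b_\alpha]\to[a_\alpha,1]$ with $r_\alpha(x)>x$, such that for $x\le y$
\[
w(x,y)\ge\alpha\iff x\ge b_\alpha\ \text{ or }\ y\le r_\alpha(x).
\]
The maps $r_\alpha$ are the \emph{boundary maps}. They and their inverses are the \emph{generators}. A \emph{legal function} is the identity of $[0,1]$ or a finite composition of generators with non-empty domain.
\end{definition}

The well-separated graphons of \cite{CGJ}, normalized as they are there, have continuous boundaries. So does every continuous graphon that is constant on the diagonal and strictly decreasing away from it.

\begin{theorem}\label{thm:equi}
Let $w$ have continuous boundaries. The following are equivalent.
\begin{enumerate}
\item[(a)] $w$ has a uniform linear embedding.
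\item[(b)] $w$ has an exact, strictly increasing uniform linear embedding.
\item[(c)] The legal functions are equicontinuous: for each $\varepsilon>0$ there is $\delta>0$ such that $|\phi(x)-\phi(y)|<\varepsilon$ whenever $\phi$ is legal, $x,y$ lie in its domain, and $|x-y|<\delta$.
\end{enumerate}
\end{theorem}

It is natural to hope that the gauge in Theorem~\ref{thm:main} can always be eliminated, leaving countably many tests on finite configurations. This is impossible.

\begin{theorem}\label{thm:borel}
Among the diagonally increasing graphons, those with a uniform linear embedding do not form a Borel set, either in the $L^1$ norm or in the cut norm. Moreover, no countable set of gauges suffices in Condition (2) for all graphons with $m=0$ not attained.
\end{theorem}

Section~\ref{sec:legal} constructs the measure behind Theorem~\ref{thm:equi}. Section~\ref{sec:nec} proves necessity in Theorem~\ref{thm:main}, and Section~\ref{sec:suff} completes the proofs of all three theorems.

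\section{Legal functions and invariant measures}\label{sec:legal}

In this section $w$ has continuous boundaries. The domain of a legal function is a closed interval or a point. The function is continuous and strictly increasing, and its inverse is legal. An \emph{image} of an interval $V$ is a set $\phi(V)$, where $\phi$ is legal and defined on all of $V$.

We begin with an example that shows why equicontinuity is needed. To state it, we recall the conditions in the main theorem of \cite{CGJ} (arXiv version), for boundary maps $r_1<\dots<r_{N-1}$. Given $0<d_1<\dots<d_{N-1}$, the \emph{displacement} $\delta(\phi)$ of a composition $\phi$ counts $d_i$ for each factor $r_i$ and $-d_i$ for each factor $r_i^{-1}$. The theorem asks that, for some choice of the $d_i$:
\begin{enumerate}
\item[(A)] a legal function with a fixed point is the identity on its domain;
\item[(B)] $\phi(0)<\psi(0)$ implies $\delta(\phi)<\delta(\psi)$;
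\item[(C)] if no legal function maps $0$ to $1$, then there is $a\ge0$ such that $\delta(\psi)<a<d_i-\delta(\phi)$ whenever $\psi$ is defined at $0$ and $\phi(1)<r_i(0)$.
\end{enumerate}
The case excluded there arises only when some legal function maps $0$ to $1$.

\begin{example}\label{ex:denjoy}
Denjoy's construction \cite{Denjoy} gives an increasing homeomorphism $g$ of $\R$ and a continuous, non-decreasing, non-injective $h:\R\to\R$ with $h(0)=0$ and
\[
g(x+1)=g(x)+1,\qquad h(x+1)=h(x)+1,\qquad h(g(x))=h(x)+\sqrt2 .
\]
Choose $L>4$ with $a:=h(L)\notin\Z+\sqrt2\,\Z$, and rescale $[0,1]$ to $[0,L]$. Let $w$ be a three-valued graphon whose boundary maps are the restrictions of $r_1(x)=x+1$ and $r_2=g$. The function $g(x)-x-1$ is positive, continuous and periodic, so $w$ is well-separated.

Take $d_1=1$ and $d_2=\sqrt2$. Each composition $\phi$ is a restriction of a map $x\mapsto g^n(x)+k$, with $\delta(\phi)=k+n\sqrt2$ and $h\circ\phi=h+\delta(\phi)$. In particular, compositions with equal displacements agree on their common domain. Conditions (A) and (B) follow. No legal function maps $0$ to $L$, by the choice of $a$. In the situation of (C), monotonicity of $h$ gives $\delta(\psi)\le a$ and $a+\delta(\phi)\le d_i$. Both inequalities are strict, because $a\notin\Z+\sqrt2\,\Z$. Thus (A), (B) and (C) hold.

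Now let $V$ be an open interval on which $h$ is constant, with value in $[1,2)$. Apply $r_2$, then apply $r_1^{-1}$ once or twice to bring the value of $h$ back to $[1,2)$, and repeat. All intervals obtained lie in $(0,4)$. After $n$ rounds the value of $h$ has changed by $n\sqrt2$ modulo $1$. Hence $V$ has infinitely many disjoint images. By Lemma~\ref{lem:basic} and Theorem~\ref{thm:equi}, $w$ has no uniform linear embedding. So (A), (B) and (C) are not sufficient.
\end{example}

\begin{lemma}\label{lem:basic}
The legal functions are equicontinuous if and only if no interval has arbitrarily short images. In that case:
\begin{enumerate}
\item[(i)] each interval has a bounded number of pairwise disjoint images;
\item[(ii)] a legal function with a fixed point is the identity on its domain;
\item[(iii)] two boundary maps that agree at one point are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
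If $V$ has arbitrarily short images, then the inverse maps violate equicontinuity. Conversely, if equicontinuity fails, there are intervals $V_n$ with lengths tending to $0$ and images $\phi_n(V_n)$ with lengths bounded below. Infinitely many of these images contain a common interval, which then has arbitrarily short images. Part (i) is immediate.

For (ii), suppose that $\phi(x)=x$ and $\phi(y)\ne y$. Replacing $(\phi,y)$ by $(\phi^{-1},\phi(y))$ if necessary, assume that $\phi(y)$ lies strictly between $x$ and $y$. The iterates of $\phi$ then give infinitely many disjoint images of the open interval between $\phi(y)$ and $y$, contrary to (i).

For (iii), suppose that $r$ and $s$ agree at a point. By (ii), $s^{-1}r$ is the identity on its domain $[p,b]$, where $b=r^{-1}(1)$. Hence $s(b)=1$. If $p>0$, then $r(p)=s(0)$, which gives $p=s^{-1}r(p)=0$. So $p=0$ and $r=s$.
\end{proof}

A Borel measure $\mu$ on $(0,1)$ is \emph{invariant} if $\mu(g(E))=\mu(E)$ for every generator $g$ and every Borel set $E$ in the interior of its domain. The \emph{orbit} of $x\in(0,1)$ is the set of points reached from $x$ by applying generators at interior points of their domains. Counting measure on a finite orbit is invariant.

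\begin{proposition}\label{prop:measure}
If the legal functions are equicontinuous, then some finite invariant measure is positive on every interval.
\end{proposition}

\begin{proof}
Let $O\subseteq(0,1)$ be the union of the open intervals that are null for every finite invariant measure. If $O$ is empty, choose for each rational interval an invariant probability measure that charges it, and take a convex combination with positive weights. So suppose that $O\ne\emptyset$. The set $O$ is open and is a union of orbits. Every finite invariant measure vanishes on $O$, so every orbit in $O$ is infinite. In this proof, components are those of $O$.

\smallskip
\noindent\emph{Step 1: there are finitely many components.}
Call a component \emph{outer} if $0$ or $1$ is one of its endpoints, and \emph{special} if it contains an image of an outer component. By Lemma~\ref{lem:basic}(i), finitely many components are special.

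Let $V=(c,e)$ be a component that is not special, so that $c,e\in(0,1)\setminus O$. Let $g$ be a generator defined at a point of $V$. Suppose first that $g=r^{-1}$, with domain $[a,1]$. If $a\ge c$, then $g$ maps $(a,e)$ onto $(0,g(e))$. This is an outer component, which makes $V$ special. Thus $a<c$. The case $g=r$ is symmetric. In both cases $[c,e]$ lies in the interior of the domain of $g$, and so $g(V)$ is a component.

Apply generators repeatedly, starting from $V$. If no special component is ever reached, then the components reached are images of $V$, so there are finitely many of them. Two legal functions that map $V$ onto the same component agree at $c$, and hence on $V$, by Lemma~\ref{lem:basic}(ii). The points of $V$ then have finite orbits, a contradiction. Every component is therefore an image of a special one, and Lemma~\ref{lem:basic}(i) completes this step.

\smallskip
\noindent\emph{Step 2: counting images.}
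Let $W_n\subseteq O$ be open intervals shrinking to a point $x_0\in O$. For $0\le x\le y\le1$, let $N_n(x,y)$ be the largest number of pairwise disjoint images of $W_n$ in $(x,y)$. This number is finite, and $N_n(0,1)\to\infty$ because the orbit of $x_0$ is infinite. For $x\le y\le z$ we have
\[
0\le N_n(x,z)-N_n(x,y)-N_n(y,z)\le1 .
\]
Also $N_n(\phi(x),\phi(y))=N_n(x,y)$ whenever $\phi$ is legal and defined at $x$ and $y$. By Helly's selection theorem, we may assume that $N_n(0,\cdot)/N_n(0,1)$ converges pointwise to a non-decreasing function $\Phi$ on $[0,1]$. Then
\begin{equation}\label{eq:Phi}
\Phi(y)-\Phi(x)=\lim_n\frac{N_n(x,y)}{N_n(0,1)}=\Phi(\phi(y))-\Phi(\phi(x)).
\end{equation}
The Stieltjes measure of $\Phi$ on $(0,1)$ is finite and invariant, so $\Phi$ is constant on each component. On the other hand, all images of $W_n$ lie in $O$. By Step 1, the increments $\Phi(e)-\Phi(c)$ over the components $(c,e)$ therefore sum to $1$. Put
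\[
\omega(z)=\lim_{y\downarrow z}\Phi(y)-\Phi(z).
\]
After the reflection $x\mapsto1-x$ if necessary, we may assume that $\omega(c)>0$ for the left endpoint $c$ of some component.

\smallskip
\noindent\emph{Step 3: finding a finite orbit in $O$.}
Say that a map is \emph{defined to the right of} $z$ if it is defined on some interval $[z,z+\varepsilon]$. Let $Z$ be the set of points $\phi(c)$, where $\phi$ is legal and defined to the right of $c$. By \eqref{eq:Phi}, $\omega$ equals $\omega(c)$ on $Z$, so $Z$ is finite. By Lemma~\ref{lem:basic}(iii), only finitely many generators are defined to the right of any given $z\in Z$.

We claim that there are no boundary maps $r_k$ with $r_k(0)$ strictly decreasing to a point $z\in Z$. Suppose that there are. The infinitely many points $r_k(0)$ all have jump $\omega(0)$, so $\omega(0)=0$. Boundary maps do not cross, so the domains of the $r_k$ increase with $k$. Fix $\delta>0$ in the domain of $r_1$. By Lemma~\ref{lem:basic}, there is $\eta>0$ with $r_k(\delta)>z+\eta$ for all $k$. Given finitely many disjoint images of $W_n$ in $(z,z+\eta)$, all but the leftmost lie in $(r_k(0),r_k(\delta))$ for large $k$. Hence
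\[
N_n(z,z+\eta)\le N_n(0,\delta)+1,
\]
and so $\omega(z)\le\Phi(\delta)-\Phi(0)$. Letting $\delta\to0$ gives $\omega(z)=0$. This contradiction proves the claim.

Consequently there is $\varepsilon>0$ such that, for each $z\in Z$, every generator defined somewhere in $(z,z+\varepsilon)$ is defined to the right of $z$. For each $z\in Z$ choose a legal $\phi_z$, defined to the right of $c$, with $\phi_z(c)=z$; let $\phi_c$ be the identity. If a generator $g$ is defined to the right of $z$, then $g\phi_z=\phi_{g(z)}$ on a right neighbourhood of $c$, by Lemma~\ref{lem:basic}(ii). There are only finitely many such pairs $(z,g)$. Thus, for $y>c$ close enough to $c$, the finite set $\{\phi_z(y):z\in Z\}$ contains $y$ and is closed under the generators. Since $y\in O$, this is a contradiction.
\end{proof}

\section{Necessary properties of an embedding}\label{sec:nec}

We return to a general $w$, and assume in this section that $\pi$ and $f$ are as in Definition~\ref{def:emb}. The function $\pi$ need not be monotone. We first show how to make it increasing on a finite set without crowding the points together.

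\subsection{Rearranging a finite embedding}
Let $F\subset(0,1)$ be finite. An injection $p:F\to\R$ \emph{represents} $w$ if $w(x,y)=f(|p(x)-p(y)|)$ for all distinct $x,y\in F$. Let $Q(p,t)$ be the largest number of points of $p(F)$ in a closed interval of length $t$. The next lemma is a quantitative form of the monotonicity statement in \cite[Theorem 1]{JZ}. We need both that $f$ is unchanged and that $\varepsilon$ does not depend on $F$.

\begin{lemma}\label{lem:sort}
For each $\eta>0$ there is $\varepsilon>0$, depending only on $f$ and $\eta$, with the following property. If $p:F\to\R$ represents $w$, then some strictly increasing $q:F\to\R$ represents $w$ and satisfies $Q(q,\varepsilon)\le Q(p,\eta)$.
\end{lemma}

\begin{proof}
List $F$ as $z_1,\dots,z_n$ in increasing order of $p$, and suppose that this is not the natural order. Let $i$ be the first index such that $z_j<z_i$ for some $j>i$, and let $j$ be the last such index. Put $M=\{z_i,\dots,z_j\}$.

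We claim that $w(z_k,\cdot)$ is constant on $M$ for every $z_k\notin M$. If $k<i$, then $z_k<z_j<z_i$, so $w(z_k,z_j)\ge w(z_k,z_i)$. Since $p$ represents $w$, we also have
\[
w(z_k,z_i)\ge w(z_k,z_l)\ge w(z_k,z_j)\qquad(i\le l\le j).
\]
If $k>j$, then $z_j<z_i<z_k$, so $w(z_k,z_i)\ge w(z_k,z_j)$, while $p$ gives the reverse of the displayed chain. The claim follows. Since $f$ is monotone, $f(|p(z_k)-t|)$ is in fact constant for $t\in[p(z_i),p(z_j)]$.

Let $c=\lim_{t\downarrow0}f(t)$. If $w(z_i,z_j)=c$, then $w=c$ on all pairs of distinct points of $M$, and we exchange the values $p(z_i)$ and $p(z_j)$. If $w(z_i,z_j)<c$, we reflect $p|_M$ in the midpoint of $[p(z_i),p(z_j)]$. In both cases the new map represents $w$, and the new list is lexicographically smaller. Repeating this step, we arrive at an increasing map $q$.

Suppose that $f(\eta)<c$, and choose $\varepsilon>0$ with $f(\varepsilon)>f(\eta)$. Two points within distance $\varepsilon$ under $q$ are then within distance $\eta$ under $p$, as required.

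Suppose instead that $f(\eta)=c$, and take $\varepsilon=\eta$. An exchange does not alter $p(F)$. In a reflection, the constant value of $w(z_k,\cdot)$ on $M$ is at most $w(z_i,z_j)<c$, for each $z_k\notin M$. Thus $p(z_k)$ is at distance more than $\eta$ from $[p(z_i),p(z_j)]$. So neither operation changes $Q(\cdot,\eta)$.
\end{proof}

\subsection{The conditions of Theorem~\ref{thm:main} are necessary}
Put
\[
\tau=\sup\{t:f(t)>m\},\qquad d(\alpha)=\sup\bigl(\{0\}\cup\{t:f(t)\ge\alpha\}\bigr)\quad(\alpha>m).
\]
The set $\{w>m\}$ has positive measure, and $\pi(x)\neq\pi(y)$ almost everywhere, so $\tau>0$. Each $d(\alpha)$ is finite, because $\{w<\alpha\}$ has positive measure. If $m$ is attained, then $\tau$ is finite for the same reason; we rescale $\pi$ and $f$ so that $\tau=1$, and put $D\equiv1$. Otherwise we put $D=1+d$. In both cases $d\le D$.

\begin{proof}[Proof of Condition (2)]
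Fix a closed interval $K\subset U$. The distribution of $\pi$ has no atoms. Hence there are $\eta>0$ and $\theta<|K|$ such that it gives mass at most $\theta$ to each closed interval of length $\eta$. Let $\varepsilon$ be given by Lemma~\ref{lem:sort}. We show that every cover \eqref{eq:cover} has cost at least $\varepsilon$.

Let $E$ be the set of endpoints of the intervals in \eqref{eq:cover}. Take a large independent uniform sample $F$ from $(0,1)$. By the Glivenko--Cantelli theorem, the following hold with probability tending to $1$:
\begin{itemize}
\item $\pi|_F$ represents $w$, and $|F\cap K|>Q(\pi|_F,\eta)$;
\item $F$ avoids $E$, and has at least two points between any two consecutive points of $E\cup\{0,1\}$.
\end{itemize}
Fix such an $F$, and let $q$ be given by Lemma~\ref{lem:sort}. Define a measure $\mu$ as follows. For consecutive points $x<x'$ of $F$, place the mass $q(x')-q(x)$ at one point of $(x,x')$, choosing the point of $E$ if there is one.

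Let $I$ be an open interval of the cover, and let $x<y$ be the extreme points of $F\cap I$. Then $\mu(I)=q(y)-q(x)$, so $f(\mu(I))=w(x,y)\ge w(I)$. Let $J$ be a closed interval of the cover, and let $u<v$ be the nearest points of $F$ on its two sides. Then $\mu(J)=q(v)-q(u)$, so $f(\mu(J))\le w(J)$. It follows that
\[
\mu(H_i)\le D(w(H_i)),\qquad \mu(I_j)<\mu(J_j).
\]
Finally, $|F\cap K|>Q(q,\varepsilon)$ gives $\mu(K)>\varepsilon$. Integrating \eqref{eq:cover} against $\mu$ shows that the cost is at least $\mu(K)$.
\end{proof}

\begin{proof}[Proof of Condition (1)]
Divide $\R$ into intervals of a fixed length less than $\tau$. For almost every $x$, the preimage of the interval containing $\pi(x)$ has positive measure. Hence, for almost every $x$, there is $y\in(0,1)\setminus\{x\}$ with $w(x,y)>m$. Such an $x$ lies in $U$ or is an endpoint of a component. So $U$ has measure $1$.

Now suppose that there is more than one component. Then $m$ is attained and $\tau=1$. For an open interval $R\subseteq U$, let $S(R)$ be the support of the image under $\pi$ of Lebesgue measure on $R$. Let $\widehat R$ be the convex hull of $S(R)$.

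The set $S(R)$ has no gap of length greater than $1$ inside $\widehat R$. Otherwise $R$ splits into sets $A,B$ of positive measure with $w\le m$ almost everywhere on $A\times B$. Then $\one_A$ is almost everywhere constant on $R\cap H$, for each open interval $H$ with $w(H)>m$. These intervals cover the connected set $R$, so $A$ or $B$ is null, a contradiction.

Call $R$ and $R'$ \emph{apart} if $w=m$ on $R\times R'$. In that case $S(R)$ and $S(R')$ are at distance at least $1$. By the bound on gaps, neither hull contains a point of the other support. Hence $\widehat R$ and $\widehat{R'}$ are also at distance at least $1$.

Every subinterval $R$ of a component that reaches an infinite end contains infinitely many intervals that are pairwise apart. So $\widehat R$ contains a half-line. Two distinct infinite ends are reached by intervals that are apart, and so their half-lines point in opposite directions. Thus there are at most two infinite ends. If there are two, then the hulls of all the remaining components lie in a bounded set, so there are finitely many of them. If the two ends belong to one component, then its hull is $\R$, which leaves no room for a second component.
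\end{proof}

\section{Sufficiency; constructing the embedding}\label{sec:suff}

\subsection{The conditions of Theorem~\ref{thm:main} are sufficient}
Assume Conditions (1) and (2). Let $X$ be the real vector space spanned by the indicators of points of $U$, of closed intervals in $U$, and of open intervals $H$ with $w(H)>m$. For $g\in X$, let $\kappa(g)$ be the infimum of the costs of the inequalities \eqref{eq:cover} with $g$ in place of $\one_K$. A compact subset of $U$ is covered by finitely many such intervals $H$, so $\kappa$ is finite. It is also non-negative and sublinear.

Enumerate the closed intervals in $U$ with rational endpoints as $K_1,K_2,\dots$. By the Hahn--Banach theorem and Condition (2), there are linear functionals $\xi_k\le\kappa$ on $X$ with $\xi_k(\one_{K_k})=\kappa(\one_{K_k})>0$. Since $-\kappa(-g)\le\xi_k(g)\le\kappa(g)$, the series
\[
\xi=\sum_{k\ge1}2^{-k}\xi_k
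\]
defines a linear functional with $\xi\le\kappa$. We have $\kappa(g)=0$ for $g\le0$, so $\xi$ and all the $\xi_k$ are monotone. Thus $\xi(\one_K)>0$ for every closed interval $K\subset U$. The definition of $\kappa$ also gives
\begin{equation}\label{eq:xi}
\xi(\one_H)\le D(w(H)),\qquad \xi(\one_I)\le\xi(\one_J)
\end{equation}
whenever $H,I$ are open, $J\subset U$ is closed, $w(H)>m$ and $w(I)>w(J)$.

On each component, choose a function $\sigma$ with $\sigma(y)-\sigma(x)=\xi(\one_{(x,y]})$ for $x<y$. It is strictly increasing. Let $\mathcal C$ be the set of points $(x,y)$ at which $w$ is continuous, where $x<y$ lie in the same component.

Suppose that $(x,y),(u,v)\in\mathcal C$ and $w(x,y)>w(u,v)$. By continuity, there are an open interval $I\supset[x,y]$ and a closed interval $J\subset(u,v)$ with $w(I)>w(J)$. Therefore
\begin{equation}\label{eq:strict}
\sigma(y)-\sigma(x)\le\xi(\one_I)\le\xi(\one_J)<\sigma(v)-\sigma(u).
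\end{equation}
Define the non-increasing function
\[
f(t)=\sup\bigl(\{m\}\cup\{w(x,y):(x,y)\in\mathcal C,\ \sigma(y)-\sigma(x)\ge t\}\bigr).
\]
By \eqref{eq:strict}, $w(u,v)=f(\sigma(v)-\sigma(u))$ for every $(u,v)\in\mathcal C$.

The graphon $w$ is continuous almost everywhere. Indeed, on each line $x+y=s$ it is a monotone function of $y-x>0$. At an interior point where this restriction is continuous, $w$ itself is continuous, because its nearby values lie between its values at $(x+\delta,y-\delta)$ and $(x-\delta,y+\delta)$. Fubini's theorem now applies. So if there is just one component, $\pi=\sigma$ is an embedding of the required kind.

If there are several components, then $m$ is attained and $D\equiv1$. By \eqref{eq:xi}, a pair $(x,y)\in\mathcal C$ with $w(x,y)>m$ has $\sigma(y)-\sigma(x)\le1$. Hence $f=m$ on $(1,\infty)$. Also by \eqref{eq:xi}, $\sigma$ is bounded near every end that is not infinite. Condition (1) therefore allows us to translate and reflect the images of the components so that their mutual distances exceed $1$. An infinite end is sent towards $-\infty$, and a second one, if present, towards $+\infty$. The resulting function $\pi$ is injective on $U$. It satisfies \eqref{eq:emb} on $\mathcal C$ and on all pairs from different components. Since $U$ has measure $1$, Theorem~\ref{thm:main} is proved.\qed

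\subsection{Graphons with continuous boundaries}
When $U=(0,1)$ and $w$ has an embedding, we take $\pi$ strictly increasing on $(0,1)$ as in Theorem~\ref{thm:main}. We write $\mu$ for its Stieltjes measure, which is positive on every interval. The next lemma adapts the computation of one-sided limits in \cite[Section 4]{CGJ}.

\begin{lemma}\label{lem:curve}
In this situation, let $g:A\to B$ be an increasing homeomorphism between open subintervals of $(0,1)$, with $g(x)>x$. Suppose there is $\alpha$ such that, for $x\in A$ and $y\in B$ with $x<y$, we have $w(x,y)\ge\alpha$ if and only if $y\le g(x)$. Then $\mu(g(E))=\mu(E)$ for all Borel sets $E\subseteq A$.
\end{lemma}

\begin{proof}
Let $d=\sup\{t:f(t)\ge\alpha\}$, and let $\pi^+$ denote the right limit of $\pi$. Each point $(x,g(x))$ is a limit of points $(x',y')$ that satisfy \eqref{eq:emb}, with $x'>x$ and $y'>g(x)$. These points may be chosen below the graph of $g$, where $\pi(y')-\pi(x')\le d$, or above it, where $\pi(y')-\pi(x')\ge d$. Thus $\pi^+(g(x))=\pi^+(x)+d$ on $A$, and the lemma follows.
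\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Clearly (b) implies (a). Assume (a). Here $m=w(0,1)$, and $w\ge\alpha$ on a band around the diagonal for some $\alpha>m$. So $U=(0,1)$. Since $f(t)<\alpha$ for large $t$, all sufficiently short open intervals have uniformly bounded $\mu$-measure. Hence $\mu$ is finite. It is invariant by Lemma~\ref{lem:curve}.

Suppose that an interval $V$ has arbitrarily short images $\phi_n(V)$. We may assume that they converge to a point $z\in[0,1]$. Then $\mu(\phi_n(V)\setminus\{z\})\to0$. Choose disjoint open intervals $V',V''\subset V$. One of $\phi_n(V')$ and $\phi_n(V'')$ avoids $z$, so
\[
\mu(\phi_n(V)\setminus\{z\})\ge\min\{\mu(V'),\mu(V'')\}>0.
\]
This contradiction, together with Lemma~\ref{lem:basic}, proves (c).

Now assume (c), and take $\mu$ from Proposition~\ref{prop:measure}. Regard it as a measure on $[0,1]$ with no mass at $0$ or $1$. Put $\pi(x)=\mu((0,x])$ and $d_\alpha=\pi(a_\alpha)$. The function $\pi$ is strictly increasing, and invariance gives
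\[
\pi(r_\alpha(x))=\pi(x)+d_\alpha\quad(0\le x<b_\alpha),\qquad \pi(1)\le\pi(b_\alpha)+d_\alpha .
\]
Hence, for all $x,y\in[0,1]$ and all $\alpha$ with $w(0,1)<\alpha<\sup w$,
\[
w(x,y)\ge\alpha\iff|\pi(x)-\pi(y)|\le d_\alpha .
\]
So \eqref{eq:emb} holds everywhere, with $f(t)=\sup(\{w(0,1)\}\cup\{\alpha:t\le d_\alpha\})$.
\end{proof}

\subsection{Examples showing that the gauge is needed}
Partition $[0,1)$ into consecutive half-open intervals
\[
B_0=[0,\tfrac12),\ B_1',\ B_1,\ B_2',\ B_2,\ \dots,
\]
which we call \emph{blocks}. Put $E_0=B_0$ and $E_j=B_j'\cup B_j$. For $j\ge1$, let the \emph{type} $k_j$ be the exponent of $2$ in $j$. Then $k_j<j$, and each type $k\ge0$ occurs infinitely often.

Suppose we are given open intervals $A_j\subseteq(0,\frac12)$ for $j\ge1$, and a set of indices that we call \emph{active}. Let $g_j$ be the increasing affine map of $\R$ that takes $A_j$ onto the interior of $B_j$. For $x\le y<1$ define
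\[
\Delta(x,y)=\begin{cases}
0&\text{if $x,y$ lie in the same block},\\
3k_j+3-1/j&\text{if } x\in B_j',\ y\in B_j,\\
3j+1&\text{if $j$ is active, } x\in B_0,\ y\in B_j,\ y>g_j(x),\\
3j&\text{for all other } x\in E_i,\ y\in E_j \text{ with } i<j.
\end{cases}
\]
Let $w=1/(1+\Delta)$, extended symmetrically, with $w(x,1)=0$ for $x<1$ and $w(1,1)=1$. Since $3k_j+3-1/j<3j$, this graphon is diagonally increasing. Its infimum $m=0$ is not attained. Let $n_k(x)$ be the number of active indices $j$ of type $k$ with $x\in A_j$, and put
\[
G=\{x\in(0,\tfrac12):n_k(x)<\infty\text{ for all }k\}.
\]

\begin{lemma}\label{lem:G}
This graphon has a uniform linear embedding if and only if $G$ is dense in $(0,\frac12)$.
\end{lemma}

\begin{proof}
Suppose that $w$ has an embedding, and take $\pi$ and $\mu$ as in Lemma~\ref{lem:curve}. For active $j$, that lemma shows that the interior of $B_j$ has measure $\mu(A_j)$. Consider the distances $\pi(y)-\pi(x)$, with $x$ and $y$ in the interiors of $B_j'$ and $B_j$. They span an interval of length at least $\mu(A_j)$, on which $f=1/(3k_j+4-1/j)$. For the indices of a fixed type $k$, these intervals are disjoint, and they lie in the bounded set $\{t:f(t)>1/(3k+4)\}$. Hence $\int n_k\,d\mu<\infty$ for each $k$. So $\mu$-almost every point of $(0,\frac12)$ lies in $G$, and $G$ is dense.

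Conversely, let $x_1,x_2,\dots\in G$ be dense in $(0,\frac12)$. Let $\nu$ be the probability measure whose mass at $x_i$ is proportional to
\[
2^{-i}/\bigl(1+n_0(x_i)+\dots+n_i(x_i)\bigr).
\]
Then $\int n_k\,d\nu<\infty$ for each $k$. We define $\pi$ block by block, ignoring endpoints. On $B_0$, put $\pi(x)=\nu((0,x])$. On $B_j$ with $j$ active, put $\pi=\pi\circ g_j^{-1}+d_j$, for a constant $d_j$. On every other block $B_j$ or $B_j'$, let $\pi$ be increasing and affine, with image of length $2^{-j}$. It remains to choose the translations.

Let $\lambda_j$ be the sum of the diameters of $\pi(B_j')$ and $\pi(B_j)$. Then $\Lambda_k=\sum_{k_j=k}\lambda_j$ is finite for each $k$. Write $R_j=\sup\pi(E_j)$, so that $R_0=1$. Place the images of the blocks from left to right, leaving a gap of
\[
R_{j-1}+\Lambda_{j-1}\ \text{ before }\pi(B_j'),\qquad
R_{k_j}+\sum_{i<j,\ k_i=k_j}\lambda_i\ \text{ before }\pi(B_j).
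\]
This recursion is well defined, because $k_j<j$. The distances $\pi(y)-\pi(x)$ now lie in the following ranges.
\begin{itemize}
\item Pairs with $\Delta=0$ have distances in $[0,R_0]$.
\item For $j$ of type $k$, the pairs in $B_j'\times B_j$ have distances in consecutive, non-overlapping subintervals of $[R_k,R_k+\Lambda_k]$, in increasing order of $j$.
\item Pairs with $\Delta\in\{3j,3j+1\}$ have distances in $[R_{j-1}+\Lambda_{j-1},R_j]$.
\end{itemize}
These ranges are ordered in the same way as the values of $\Delta$.

Finally, let $j$ be active. We check that, among the pairs of the third kind, $\Delta=3j+1$ exactly when the distance exceeds $d_j$. On $B_0\times B_j$ this follows from the definition of $\pi$. If $x\notin B_0$, then $\pi(x)>1$ and $\pi(y)\le d_j+1$. If $y\in B_j'$, then $\pi(y)\le d_j$, because the gap before $\pi(B_j)$ is at least $1$. In these last two cases the distance is at most $d_j$, as required.

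Since $\pi$ is injective, the pairs whose distance is an endpoint of one of the ranges form a null set. So $\Delta$ is almost everywhere a non-decreasing function of the distance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
A \emph{tree} is a set of finite sequences of positive integers that is closed under taking initial segments. Trees form a Polish space in the product topology. Those with an infinite branch form a complete analytic set, which is not Borel \cite[Theorem 27.1]{Kechris}.

Identify $(0,\frac12)$ affinely with $(0,1)$. For a non-empty finite sequence $s$, let $C_s$ be the open interval whose irrational points are those with a continued fraction expansion beginning with $s$. Enumerate the rationals of $(0,1)$ as $q_1,q_2,\dots$. Given a tree $T$, we choose the data of the construction as follows.

For $k\ge1$, the intervals of type $k$ are $(q_k-1/n,q_k+1/n)\cap(0,1)$ for $n\ge1$, and all of them are active. The indices of type $0$ enumerate the pairs $(n,s)$ with $1\le n\le|s|$, and the interval for $(n,s)$ is $C_s$. This index is active if none of the $n$ sequences $(s_i,\dots,s_{|s|})$ with $1\le i\le n$ belongs to $T$, and no proper initial segment of $s$ of length at least $n$ has the same property. Call the resulting graphon $w_T$.

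The types $k\ge1$ exclude from $G$ exactly the rational points. Let $x$ be irrational. For each $n$, it lies in at most one active interval with index $(n,s)$. It lies in one exactly when none of the first $n$ tails of its expansion is a branch of $T$. Thus $x\in G$ if and only if some tail of its expansion is a branch. So $G$ is dense if $T$ has an infinite branch, and empty otherwise. By Lemma~\ref{lem:G}, $w_T$ has an embedding if and only if $T$ has an infinite branch.

Whether $j$ is active depends on finitely many nodes of $T$, and it affects $w_T$ only on $B_0\times B_j$ and its mirror image. Hence $T\mapsto w_T$ is continuous in $L^1$, and therefore in the cut norm. This proves the first assertion.

For the second, fix a gauge $D$. A closed subinterval of a negligible interval is negligible, so only rational $K$ need be tested. In a cover, we may replace each endpoint by rationals just to its left and right, shrinking the open intervals and enlarging the closed ones. This preserves \eqref{eq:cover} and does not raise the cost. Whether a given finite list of rational intervals supports a cover of cost less than $1/n$ depends on finitely many nodes of $T$. So the trees $T$ for which $w_T$ has no $D$-negligible interval form a Borel set. If countably many gauges sufficed, then by Theorem~\ref{thm:main} the trees with an infinite branch would form a Borel set.
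\end{proof}

\end{document}
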